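\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\step}[1]{\medskip\par\noindent{\it #1}}

\newtheorem{theorem}{\sc Theorem\rm}
\newtheorem{lemma}[theorem]{\sc Lemma\rm}

\begin{document}

\title{Ginzburg--Landau vortex sheets in cylinders:\\
symmetry and uniqueness by averaging two minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ignat and Rus classified the $\R^M$-valued minimizers of the Ginzburg--Landau
energy in $B^N\times(0,1)^n$ with degree-one vortex data on the lateral boundary.
For $2\le N\le 6$ and $M\ge N+1$ they found a threshold $\eps_N$ such that

$\bullet$ for $\eps<\eps_N$, the minimizers are the images of one escaping radial
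vortex sheet under the orthogonal maps fixing $\R^N$;

$\bullet$ for $\eps\ge\eps_N$, the non-escaping radial vortex sheet is the only
minimizer, and no bounded critical point escapes.

We give a short proof of this theorem. Any two admissible maps are averaged into
one radial map whose energy is at most the mean of their energies. For two
minimizers, the equality case gives symmetry and uniqueness together, for all
$\eps$ at once. No Hardy decomposition, boundary regularity or Hopf lemma is
needed. We also recover the case $N\ge7$, and we show that strict convexity of the
potential can be dropped.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $M\ge N\ge2$, $n\ge0$ and $\Omega=B^N\times(0,1)^n$, where $B^N\subset\R^N$ is
the unit ball ($\Omega=B^N$ if $n=0$). Points of $\Omega$ are written $(x,z)$, with
$x=r\theta$, $r=|x|$ and $\theta\in\bS^{N-1}$. We identify $\R^N$ with
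$\R^N\times\{0\}\subset\R^M$. For $\eps>0$ we study the energy
\[
E_\eps(u)=\int_\Omega\Big[\frac12|\nabla u|^2+\frac1{2\eps^2}W(1-|u|^2)\Big]\,dx\,dz
\]
on the class
\[
\mcA=\{u\in H^1(\Omega;\R^M):\ u=\theta\ \text{ on }\partial B^N\times(0,1)^n\}.
\]
Throughout the paper,
\begin{equation}\label{W}
W\in C^2((-\infty,1])\ \text{ is convex},\qquad W(0)=0,\qquad
W(t)>0\ \text{ for }t\ne0 .
\end{equation}

Let $H$ be the space of functions in $H^1(\Omega)$ with zero trace on
$\partial B^N\times(0,1)^n$. A \emph{bounded critical point} is a map
$w\in\mcA\cap L^\infty$ such that
\begin{equation}\label{EL}
\int_\Omega\nabla w\cdot\nabla v=\int_\Omega a_w\,w\cdot v
\quad\text{for all }v\in H^M,
\qquad\text{where }\ a_w:=\frac1{\eps^2}W'(1-|w|^2).
\end{equation}
It \emph{escapes} in the direction $e\in\bS^{M-1}$ if $w\cdot e>0$ a.e.\ in
$\Omega$. It is \emph{unstable} if the second variation of $E_\eps$ at $w$ takes a
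negative value.

\subsection{Escaping and non-escaping vortex sheets}

A \emph{radial (vortex sheet) solution} is a map $f(r)\theta+g(r)e_M\in\mcA$, with
$g\equiv0$ if $M=N$, whose profile $(f,g)$ solves
\begin{equation}\label{ODE}
\left\{\begin{aligned}
-f''-\frac{N-1}{r}f'+\frac{N-1}{r^2}f&=\frac1{\eps^2}W'(1-f^2-g^2)\,f,\\
-g''-\frac{N-1}{r}g'&=\frac1{\eps^2}W'(1-f^2-g^2)\,g
\end{aligned}\right.\qquad\text{in }(0,1).
\end{equation}
It is \emph{escaping} if $g>0$ in $(0,1)$, and \emph{non-escaping} if $g\equiv0$.
Boundedness is not part of this definition.

The main theorem is stated in terms of a map $u_\eps$ and a number $\eps_N$. As in
\cite{IR}, they are defined by the following two facts, for which we refer to
Ignat--Nguyen \cite[Theorem 2.1 and Lemma 2.3(c)]{IN}. Apart from textbook
material, nothing else is quoted in our proofs.
\begin{enumerate}
\item[(F1)] For every $\eps>0$ there is exactly one non-escaping radial solution
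$u_\eps=f_\eps(r)\theta$. One has $f_\eps/r\in C^2([0,1])$, and $0<f_\eps<1$,
$f_\eps'>0$ in $(0,1)$.
\item[(F2)] Let $\ell(\eps)$ be the first Dirichlet eigenvalue of
$L_\eps=-\Delta_x-\eps^{-2}W'(1-f_\eps^2)$ in $B^N$. If $2\le N\le6$, then $\ell$
has a unique zero $\eps_N\in(0,\infty)$, with $\ell<0$ in $(0,\eps_N)$ and $\ell>0$
in $(\eps_N,\infty)$.
\end{enumerate}

Our aim is a simpler proof of the main result of Ignat--Rus
\cite[Theorem 4; Theorem 10 for $n=0$]{IR}.

\begin{theorem}[Ignat--Rus]\label{thm:dicho}
Let $n\ge0$, $2\le N\le6$, $M\ge N+1$, and let $W$ be strictly convex and satisfy
\eqref{W}. An escaping radial solution
$\tilde u_\eps=\tilde f_\eps(r)\theta+g_\eps(r)e_M$ exists if and only if
$0<\eps<\eps_N$, and it is then unique. Moreover:
\begin{enumerate}
\item If $0<\eps<\eps_N$, the minimizers of $E_\eps$ in $\mcA$ are exactly the maps
$R\tilde u_\eps$, where $R\in O(M)$ fixes $\R^N$ pointwise, and $u_\eps$ is
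unstable.
\item If $\eps\ge\eps_N$, then $u_\eps$ is the only minimizer of $E_\eps$ in
$\mcA$, and no bounded critical point escapes in any direction.
\end{enumerate}
\end{theorem}

The companion result in high dimensions \cite[Theorems 1 and 5]{IR} takes only a
few more lines. For $n=0$ it is due to Ignat--Nguyen--Slastikov--Zarnescu
\cite{INSZ1}.

\begin{theorem}\label{thm:7}
Let $n\ge0$, $M\ge N\ge7$, and let $W$ satisfy \eqref{W}. For every $\eps>0$, the
map $u_\eps$ is the only minimizer of $E_\eps$ in $\mcA$.
\end{theorem}

The case $M=N\le6$ is a different problem, which we do not treat. For
$W(t)=t^2/2$ it was recently solved in the ball by Chen--Liu--Wei--Yang
\cite{CLWY} when $N=2$, and by Ignat--Nguyen \cite{IN26} for all $N\ge2$.

\subsection{Symmetry and uniqueness by averaging}

In \cite{IR}, which builds on \cite{INSZ2}, the escaping solution is first
constructed by minimizing a one-dimensional functional. Its excess energy is
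bounded below by a quadratic form, and the kernel of this form is found by a Hardy
decomposition. That step divides by a component of the solution. It relies on $C^1$
regularity up to the boundary for the mixed Dirichlet--Neumann problem, the strong
maximum principle, Hopf's lemma and an approximation argument. The value
$\eps=\eps_N$ needs a second decomposition and its own equality analysis.

We start instead from two arbitrary minimizers and average them, over
$(\theta,z)$ and over the pair. This single operation replaces both the
construction of the profile and the two equality analyses. It gives the following
statement, whose proof uses neither (F1) nor (F2). Let $S$ be the set of unit
vectors of $\R^M$ orthogonal to $\R^N$.

\begin{theorem}\label{thm:sym}
Let $n\ge0$, $M>N\ge2$, $\eps>0$, and let $W$ be strictly convex and satisfy
\eqref{W}. There is a solution $(f,g)$ of \eqref{ODE}, with either $g\equiv0$ or
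$g>0$ in $(0,1)$, such that the set of minimizers of $E_\eps$ in $\mcA$ is
\[
\{\,f(r)\theta+g(r)p:\ p\in S\,\}.
\]
\end{theorem}

To deduce Theorem \ref{thm:dicho}, we then only have to decide whether a given
critical point is a minimizer. The sign of one eigenvalue settles this.

Several ingredients have earlier sources. Lieb--Loss \cite{LL} replace a vector
field by $\theta$ times its quadratic mean on spheres. This does not increase the
Dirichlet energy provided the field has zero mean on each sphere.
Ignat--Nahon--Nguyen \cite{INN} combine a related symmetrization with the convexity
of $W$ for gradient fields. Here only the projection on $\theta$ stays in $\R^N$,
and the quadratic mean of the remainder is placed in the extra direction, so no
condition on the mean is needed. Proving uniqueness through the quadratic mean of
two minimizers is a classical device for scalar problems, see
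Benguria--Brezis--Lieb \cite{BBL}. For sphere-valued harmonic maps, symmetry and
uniqueness results of this type go back to Sandier \cite{S} and Sandier--Shafrir
\cite{SS1,SS2}; see also the vectorial symmetrization of Kaniel--Shafrir
\cite{KS}. We have not compared our construction with \cite{KS,SS1,SS2} in detail,
and we claim no priority for symmetrizing a single map. Finally, we take from
\cite{INSZ2,IR} the convexity inequality in Lemma \ref{lem:min}(a), the evaluation
of \eqref{mod} at $r=1$, and the destabilizing direction in Section
\ref{sec:proof}.

\medskip

Section \ref{sec:sym} contains the averaging argument. Theorems \ref{thm:dicho} and
\ref{thm:7} are proved in Section \ref{sec:dicho}. The Appendix, which is not
needed for these proofs, removes the assumption of strict convexity.

\section{Averaging two minimizers. Proof of Theorem \ref{thm:sym}}\label{sec:sym}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
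Since $W$ is continuous and nonnegative, the direct method shows that $E_\eps$
attains its infimum on $\mcA$, which is finite. Let $u_1,u_2$ be two minimizers,
possibly equal. We regard them as one function
$u(r,\theta,z,i)=u_i(r\theta,z)$. At fixed $r$, let $\langle\cdot\rangle$ denote the
mean over
\[
(\theta,z,i)\in\Sigma:=\bS^{N-1}\times(0,1)^n\times\{1,2\}
\]
for the uniform probability measure. Define
\[
f(r)=\av{u\cdot\theta},\qquad v=u-f\theta,\qquad g(r)=\av{|v|^2}^{1/2},\qquad
u^*=f\theta+g\,e_M .
\]
For each $\delta\in(0,1)$, the curve $r\mapsto u(r,\cdot)$ lies in
$H^1((\delta,1);L^2(\Sigma;\R^M))$, and it equals $\theta$ at $r=1$. Hence
$f,g\in H^1(\delta,1)$ are continuous on $(0,1]$, with $f(1)=1$ and $g(1)=0$. The
triangle inequality in $L^2(\Sigma;\R^M)$ gives
\begin{equation}\label{tri}
(g')^2\le\av{|\partial_rv|^2}\le\av{|\nabla v|^2}\qquad\text{for a.e. }r.
\end{equation}

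\step{Step 1: The average $u^*$ is a minimizer.}
By construction $\av{v\cdot\theta}=0$ for every $r$, so that
\begin{equation}\label{pyth}
\av{|u|^2}=f^2+g^2=|u^*|^2 .
\end{equation}
The gradients of $v$ and $f\theta$ are orthogonal too. Indeed,
$-\Delta_{\bS^{N-1}}\theta=(N-1)\theta$, and integration by parts on the sphere
gives, for a.e.\ $r$,
\[
\av{\nabla v\cdot\nabla(f\theta)}
=f'\,\frac{d}{dr}\av{v\cdot\theta}+\frac{N-1}{r^2}\,f\,\av{v\cdot\theta}=0 .
\]
Now $|\nabla(f\theta)|^2$ depends only on $r$, and
$|\nabla u^*|^2=|\nabla(f\theta)|^2+(g')^2$. Thus \eqref{tri} yields
\begin{equation}\label{dir}
\av{|\nabla u|^2}-|\nabla u^*|^2=\av{|\nabla v|^2}-(g')^2\ge0 .
\end{equation}
By \eqref{pyth} and Jensen's inequality,
\begin{equation}\label{pot}
\av{W(1-|u|^2)}-W(1-|u^*|^2)\ge0 .
\end{equation}
By \eqref{pyth} and \eqref{dir}, $u^*\in H^1(\Omega\setminus\{x=0\};\R^M)$. The
sheet $\{x=0\}$ has codimension $N\ge2$ and is therefore removable, so
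$u^*\in\mcA$. Integrating \eqref{dir} and \eqref{pot} against $r^{N-1}dr$, we get
\[
E_\eps(u^*)\le\tfrac12\big(E_\eps(u_1)+E_\eps(u_2)\big).
\]
Hence $u^*$ is a minimizer, and \eqref{dir} and \eqref{pot} are equalities for
a.e.\ $r$.

Varying $f$ and $g$ by functions in $C_c^\infty(0,1)$ shows that $(f,g)$ solves
\eqref{ODE} weakly, hence classically. At a zero of $g\ge0$ in $(0,1)$ we also have
$g'=0$. By uniqueness for the linear ODE satisfied by $g$, either $g\equiv0$ or
$g>0$ in $(0,1)$.

\step{Step 2: We have $u_i=f\theta+g\,p_i$ with $p_i\in S$, for $i=1,2$.}
If $g\equiv0$, then $v=0$ and there is nothing to prove. Suppose that $g>0$ in
$(0,1)$ and put $p=v/g$. Since $\av{|p|^2}=1$, we have
$\av{p\cdot\partial_rp}=0$, and equality in \eqref{dir} reads
\[
0=\av{|\nabla v|^2}-(g')^2=g^2\av{|\nabla p|^2}.
\]
As $\Omega\setminus\{x=0\}$ is connected, $u_i=f\theta+g\,p_i$ for constant vectors
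$p_1,p_2\in\R^M$. By strict convexity, equality in \eqref{pot} forces
$|u_i|^2=f^2+g^2$. After division by $g$, and by continuity, this says
\begin{equation}\label{mod}
2f(r)\,\theta\cdot p_i+g(r)\big(|p_i|^2-1\big)=0
\qquad\text{for all }r\in(0,1),\ \theta\in\bS^{N-1}.
\end{equation}
Letting $r\to1$ gives $p_i\perp\R^N$, and then \eqref{mod} gives $|p_i|=1$.

\step{Step 3: Conclusion.}
By Step 2, $f=u_1\cdot\theta$ and $g=|u_1-f\theta|$ are determined by $u_1$ alone.
Keeping $u_1$ fixed and letting $u_2$ vary, we see that every minimizer has the form
$f\theta+g\,p$ with $p\in S$ and with the same $(f,g)$. Conversely, each such map
lies in $\mcA$ and has the same energy as $u^*$.
\end{proof}

\section{The dichotomy. Proof of Theorems \ref{thm:dicho} and \ref{thm:7}}
\label{sec:dicho}

\subsection{Critical points that are minimizers}

The two lemmas below assume only \eqref{W}. For a bounded critical point $w$, set
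\[
\mu(w)=\inf\Big\{\int_\Omega\big(|\nabla\psi|^2-a_w\psi^2\big):\
\psi\in H,\ \|\psi\|_{L^2(\Omega)}=1\Big\}.
\]

\begin{lemma}\label{lem:min}
Let $w$ be a bounded critical point.
\begin{enumerate}[(a)]
\item For every $u\in\mcA$ we have
$E_\eps(u)-E_\eps(w)\ge\frac12\mu(w)\|u-w\|_{L^2(\Omega)}^2$.
\item If $w$ escapes in some direction $e$, then $\mu(w)=0$. In particular, $w$ is
a minimizer.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v=u-w\in H^M$. The graph of $W$ lies above its tangent at $1-|w|^2$.
Together with \eqref{EL}, this gives
\[
E_\eps(u)-E_\eps(w)\ge\int_\Omega\Big[\nabla w\cdot\nabla v+\frac12|\nabla v|^2
-a_w\Big(w\cdot v+\frac12|v|^2\Big)\Big]
=\frac12\int_\Omega\big(|\nabla v|^2-a_w|v|^2\big).
\]
Now apply the definition of $\mu(w)$ to each component of $v$.

(b) The positive function $\phi=w\cdot e$ has lateral trace $\theta\cdot e$. This
trace is nonnegative and odd in $\theta$, so it vanishes and $\phi\in H$. By
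Rellich's theorem, $\mu(w)$ is attained at some $\psi\in H$. Replacing $\psi$ by
$|\psi|$, we may assume $\psi\ge0$. Test the eigenvalue equation of $\psi$ with
$\phi$, and \eqref{EL} with $\psi e$:
\[
\mu(w)\int_\Omega\psi\phi
=\int_\Omega\big(\nabla\psi\cdot\nabla\phi-a_w\psi\phi\big)=0 .
\]
Since $\int_\Omega\psi\phi>0$, we obtain $\mu(w)=0$.
\end{proof}

To apply this to every radial solution we need a bound. It is known
\cite[Lemma 2.7]{IN}, but we include a proof.

\begin{lemma}\label{lem:bdd}
Every radial solution $w$ satisfies $|w|\le1$ and is a bounded critical point.
\end{lemma}

\begin{proof}
System \eqref{ODE} says that $-\Delta w=a_ww$ for $0<r<1$. Let $\rho(r)=|w|$. Where
$\rho>1$ we have $a_w\le0$, hence
$\rho\Delta\rho=|\nabla w|^2-|\nabla\rho|^2-a_w\rho^2\ge0$. So $r^{N-1}\rho'$ is
nondecreasing on every interval where $\rho>1$.

Suppose that $\rho>1$ somewhere. Since $\rho(1)=1$, there is $r_0\in(0,1)$ with
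$\rho(r_0)>1$ and $\rho'(r_0)<0$. On the largest interval $(s,r_0]$ where $\rho>1$
we then have $r^{N-1}\rho'\le-c<0$. Thus $\rho\ge\rho(r_0)$ there, which forces
$s=0$. But then
$\int_0^{r_0}(\rho')^2r^{N-1}dr\ge c^2\int_0^{r_0}r^{1-N}dr=\infty$, contradicting
$w\in H^1$.

So $|w|\le1$. As $C_c^\infty(B^N\setminus\{0\})$ is dense in $H_0^1(B^N)$, the
equation $-\Delta_xw=a_ww$ holds weakly in $B^N$. Testing it with $v(\cdot,z)$ and
integrating in $z$ gives \eqref{EL}.
\end{proof}

In particular, $u_\eps$ is a bounded critical point. If $\psi\in H$, then
$\psi(\cdot,z)\in H^1_0(B^N)$ for a.e.\ $z$, and therefore
\begin{equation}\label{mul}
\mu(u_\eps)\ge\ell(\eps).
\end{equation}

\subsection{Proof of Theorem \ref{thm:dicho}}\label{sec:proof}

\begin{proof}
Let $(f,g)$ be the profile given by Theorem \ref{thm:sym}.

\step{Case 1: $0<\eps<\eps_N$.}
Here $\ell(\eps)<0$, so there is $\psi\in C_c^\infty(B^N)$ with
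\[
\frac{d^2}{dt^2}\Big|_{t=0}E_\eps(u_\eps+t\psi e_M)
=\int_{B^N}\psi\,L_\eps\psi\,dx<0 .
\]
Thus $u_\eps$ is unstable and is not a minimizer. If $g\equiv0$, the minimizer
$f\theta$ would equal $u_\eps$ by (F1). Hence $g>0$, and
$\tilde u_\eps:=f\theta+g\,e_M$ is an escaping radial solution. The set $S$ is the
orbit of $e_M$ under the maps $R\in O(M)$ fixing $\R^N$ pointwise. So, by Theorem
\ref{thm:sym}, the minimizers are exactly the maps $R\tilde u_\eps$. Finally, any
escaping radial solution is a minimizer by Lemmas \ref{lem:bdd} and
\ref{lem:min}(b), so its profile is $(f,g)$.

\step{Case 2: $\eps\ge\eps_N$.}
Here $\ell(\eps)\ge0$, so $u_\eps$ is a minimizer by \eqref{mul} and Lemma
\ref{lem:min}(a). Theorem \ref{thm:sym} then forces $g\equiv0$, and $u_\eps$ is the
only minimizer. A bounded critical point escaping in a direction $e$ would be a
minimizer by Lemma \ref{lem:min}(b), hence equal to $u_\eps$. This is impossible,
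because $u_\eps\cdot e$ is odd in $x$. By Lemma \ref{lem:bdd}, there is no escaping
radial solution either.
\end{proof}

\subsection{Proof of Theorem \ref{thm:7}}

\begin{proof}
By \eqref{mul} and Lemma \ref{lem:min}(a), it suffices to prove $\ell(\eps)>0$. We
use $h=f_\eps/r^2$, a variant of the function $f_\eps r^{-(N-2)/2}$ that is factored
out in \cite{INSZ1,IR}. By (F1), $|\nabla^kh|\le Cr^{-1-k}$ for $k\le2$. Since
$N\ge7$, it follows that $h\in H^2(B^N)$. The equation of $f_\eps$ gives
\[
L_\eps h=(N-7)\frac{f_\eps}{r^4}+\frac{4f_\eps'}{r^3}>0\qquad\text{for }0<r<1 .
\]
Let $\psi\ge0$ be a first Dirichlet eigenfunction of $L_\eps$ in $B^N$. Then
$\psi\in H^2(B^N)\cap C^1(\overline{B^N})$, and on $\partial B^N$ we have
$\partial_r\psi\le0$ and $h=1$. Green's formula yields
\[
\ell(\eps)\int_{B^N}h\psi
=\int_{B^N}\psi\,L_\eps h-\int_{\partial B^N}\partial_r\psi>0 .
\]
Hence $\ell(\eps)>0$.
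\end{proof}

\appendix
\section{Appendix. Potentials that are not strictly convex}

\begin{theorem}
Theorems \ref{thm:dicho} and \ref{thm:sym} hold for every $W$ satisfying \eqref{W}.
\end{theorem}

\begin{proof}
Strict convexity was used only in Step 2 of Section \ref{sec:sym}. At that point we
knew that $g>0$ and $u_i=f\theta+g\,p_i$ with $p_i\in\R^M$, and we had to show that
$p_i\in S$.

Put $t(r)=1-f^2-g^2$. With $s=1-|u|^2$, equality in \eqref{pot} says that the
nonnegative continuous function $W(s)-W(t)-W'(t)(s-t)$ has zero mean over $\Sigma$.
So it vanishes, and $W$ is affine between $t(r)$ and $1-|u_i|^2$ for all
$r\in(0,1)$ and all $\theta$.

Suppose that $p_i\notin S$. If $p_i$ is not orthogonal to $\R^N$, fix $\theta$ with
$\theta\cdot p_i\ne0$. Otherwise $|p_i|\ne1$, and we fix any $\theta$. In both cases
\[
d(r):=|u_i|^2-f^2-g^2=g\,\big[\,2f\,\theta\cdot p_i+g\,(|p_i|^2-1)\,\big]
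\]
has no zero in some interval $(r_0,1)$. For each $r$ in this interval, $W$ is affine
near the midpoint $m(r)=t(r)-d(r)/2$. Since $m$ is continuous, $W'(m(r))$ is locally
constant, hence constant, on $(r_0,1)$. As $m(r)\to0$ when $r\to1$, this constant is
$W'(0)=0$. So $W'$ vanishes on an open interval. This is impossible, because
\eqref{W} gives $\tau W'(\tau)\ge W(\tau)>0$ for all $\tau\ne0$.
\end{proof}

\end{document}
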